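# Wave–Klein–Gordon systems in two space dimensions: arbitrary strong coupling and fewer null conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Y. Ma proved small-data global existence for diagonal quasilinear wave–Klein–Gordon systems in $\mathbb R^{1+2}$. He assumed eight null conditions and weak coupling, meaning that the wave equation has no term quadratic in the Klein–Gordon field. For systems with constant coefficients we remove two of the null conditions. We also allow every nonresonant strong coupling, and every strong coupling whatsoever when one coefficient matrix is symmetric. In the latter case we prove modified scattering. We recover Ma's theorem with the same regularity and the optimal decay rate in $t$. Finally, we show by counterexamples that the null condition which suffices in three dimensions does not suffice in two.

## 1. Introduction

Let $m=\operatorname{diag}(1,-1,-1)$, $\Box=m^{\alpha\beta}\partial_\alpha\partial_\beta$, $Q_0(f,g)=m^{\alpha\beta}\partial_\alpha f\partial_\beta g$, $r=|x|$, $s=\sqrt{t^2-r^2}$ and $c>0$. In the notation of [M1], we consider real functions $u,v$ solving

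$$
\begin{aligned}
\Box u=F_1&:=(h_1^{\alpha\beta}+P_2^{\alpha\beta}u)\partial_\alpha\partial_\beta u+A_1^{\alpha\beta}\partial_\alpha u\partial_\beta u+\mathcal A+\mathcal B,\\
(\Box+c^2)v=F_2&:=h_2^{\alpha\beta}\partial_\alpha\partial_\beta v+(A_5^{\alpha\beta}\partial_\beta u+A_6^\alpha u+A_7^{\alpha\beta}\partial_\beta v+A_8^\alpha v)\partial_\alpha u\\
&\qquad+B_3^{\alpha\beta}\partial_\alpha v\partial_\beta v+B_4^\alpha v\partial_\alpha v+K_2v^2,
\end{aligned}\tag{1.1}
$$

where

$$
\begin{aligned}
h_1^{\alpha\beta}&=P_1^{\alpha\beta\mu}\partial_\mu u+P_3^{\alpha\beta\mu}\partial_\mu v+P_4^{\alpha\beta}v,&
\mathcal A&=(A_3^{\alpha\beta}\partial_\beta v+A_4^\alpha v)\partial_\alpha u,\\
h_2^{\alpha\beta}&=P_5^{\alpha\beta\mu}\partial_\mu u+P_7^{\alpha\beta\mu}\partial_\mu v+P_8^{\alpha\beta}v,&
\mathcal B&=B_1^{\alpha\beta}\partial_\alpha v\partial_\beta v+B_2^\alpha v\partial_\alpha v+K_1v^2 .
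\end{aligned}
$$

The $P_j$ are symmetric in $\alpha,\beta$. All coefficients except $A_6$ are constant. As in [M1], $A_6^\alpha\partial_\alpha$ is a combination of $(s/t)^2\partial_t$ and $\partial_a+(x^a/t)\partial_t$, whose coefficients are smooth functions of $x/t$ with bounded derivatives. A tensor is *null* if the associated polynomial vanishes on $\{m(\xi,\xi)=0\}$. The term $\mathcal B$ is the *strong coupling*.

The data are posed at $t=2$, are compactly supported in $\{r<1\}$, and satisfy

$$
\|(u,v)(2)\|_{H^{16}}+\|(\partial_tu,\partial_tv)(2)\|_{H^{15}}\le\varepsilon .\tag{1.2}
$$

### Previous results

Ma [M1, Theorem 1.1] obtains global existence under (1.2) when $\mathcal B=0$ and $P_1,P_2,P_3,P_5,A_1,A_3,A_5,A_7$ are null. His decay estimate is
$$|u|+(t-r)|\partial u|\lesssim (t(t-r))^{-1/2+\delta/2}.$$

Strong coupling has since been treated for particular classes of systems.

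- Ma [M2] allows general $\mathcal B$ in a semilinear system with $A_1,A_3,A_5$ null and $F_2=A_5^{\alpha\beta}\partial_\alpha u\partial_\beta u$. Dong and Wyatt [DW1] allow a non-null $A_5$ when $F_1=v^2$. In both results $F_2$ does not depend on $v$.
- Duan and Ma [DM] treat $F_1=A^\alpha\partial_\alpha(v^2)$, $F_2=B^\alpha v\partial_\alpha u$, where the coupling is a divergence. See also [DW2].
- Dong, Guo and Li [DGL] prove linear or modified scattering for the Klein–Gordon–Zakharov system, whose coupling is again a divergence.

For null-form nonlinearities, Dong [D] and Dong, Ma and Yuan [DMY] treat semilinear systems with noncompact data. Stingo [St], Ifrim and Stingo [IS] (almost globally) and Zhang [Z] treat nondiagonal quasilinear systems.

In three dimensions it suffices to impose null conditions on the wave–wave terms of the wave equation [Ka, LM]. Ma [M1, §1.1] asks whether this "minimal null condition" suffices in two dimensions.

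### New results

On the unit hyperboloid $\mathbb H=\{m(y,y)=1,\ y^0>0\}$ define
$$b(y)=c^2B_1^{\alpha\beta}y_\alpha y_\beta+K_1 .$$
We call the coupling *nonresonant* if $b\equiv0$. Equivalently, $\mathcal B=K_1(v^2-c^{-2}Q_0(v,v))+B_2^\alpha v\partial_\alpha v$.

**Theorem 1.** *Let $P_1,P_2,A_1,P_5,A_5,A_7$ be null, and assume one of the following:*

- **(A)** *$A_6=0$ and $A_7$ is symmetric;*
- **(B)** *$A_6=0$ and $b\equiv0$;*
- **(C)** *$\mathcal B=0$ and $P_3,A_3$ are null.*

*Fix $0<\nu<1$. Put $\kappa=0$ in case (A) and $\kappa=1-\nu$ in cases (B) and (C). For sufficiently small $\varepsilon$, the solution of (1.1)–(1.2) is global. It is supported in $\{r\le t-1\}$, where*

$$
|v|+|\partial v|\lesssim\varepsilon\, t^{-3/2}(t-r)^{1/2},\qquad
|u|+(t-r)|\partial u|\lesssim\varepsilon\, t^{-1/2}(t-r)^{1/2-\kappa}.
$$

Case (C) is Ma's theorem, with the loss in $t$ removed. Cases (A) and (B) impose no condition on $P_3$ or $A_3$. Case (A) imposes no condition on $\mathcal B$, and includes the main system of [M2]. Case (B) includes the system of [DM] quoted above. To my knowledge, global existence is new even for

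$$
\Box u=v^2,\qquad(\Box+c^2)v=v\,\partial_tu .\tag{1.3}
$$

A symmetric null matrix is a multiple of $m$. Hence $P_2=pm$, the $A_1$ and $A_5$ terms are $a_1Q_0(u,u)$ and $a_5Q_0(u,u)$, and $A_7=a_7m$ in case (A). Near $u=0$ define

$$
\Pi(u)=(1-pu)^{-1},\qquad \Phi''=-a_1\Pi\Phi',\quad\Phi(0)=0,\quad\Phi'(0)=1,\qquad\Psi=\Pi\Phi'.
$$

**Theorem 2.** *For the solutions in Theorem 1 there are $\eta>0$, a function $u_\infty\in C^2(\mathbb H)$ and a function $z_\infty:\mathbb H\to\mathbb C$ such that, locally uniformly in $y\in\mathbb H$,*

$$
u(sy)=u_\infty(y)+O(s^{-\eta}),\qquad
v(sy)=\frac1{cs}\operatorname{Im}\big(z_\infty(y)e^{i(cs+\Theta(y)\log s)}\big)+O(s^{-1-\eta}).
$$

*With $u_\infty$ extended homogeneously of degree zero,*

$$
-\Delta_{\mathbb H}\Phi(u_\infty)=\frac{b\,\Psi(u_\infty)}{2c^2}|z_\infty|^2,\qquad
\Theta=\frac s2\big(cP_5^{\alpha\beta\mu}y_\alpha y_\beta-c^{-1}A_8^\mu\big)\partial_\mu u_\infty .\tag{1.4}
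$$

*In cases (B) and (C), $u_\infty=\Theta=0$. For (1.3) there are arbitrarily small data with $\Theta\not\equiv0$.*

The next theorem answers Ma's question negatively. Part (i) also shows that the null condition on $A_7$ cannot be dropped from case (A).

**Theorem 3.**

*(i) Consider $\Box u=(\partial_tv)^2$, $(\Box+1)v=\partial_tu\,\partial_tv$ in $\mathbb R^{1+2}$. Take zero data for $u$ and any nonzero data in $C_c^\infty(\{r<1\})$ for $v$. Then there is no global smooth solution with $v$ bounded.*

*(ii) There is a quadratic semilinear system of two wave and two Klein–Gordon equations in $\mathbb R^{1+2}$, with no wave–wave terms and no undifferentiated wave factors, for which arbitrarily small $C_c^\infty$ data blow up in finite time.*

The classification is not complete. In particular, I do not treat $b\not\equiv0$ together with a nonsymmetric null $A_7$. That case is part of a result announced in [M1], but is not covered by [M2]. Noncompact data, nondiagonal systems and non-null $A_5$ are also outside Theorem 1.

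**Method.** We use hyperboloids and a hierarchy in the number of Lorentz fields [Kl, H, LM], normal forms [Sh, DFX, Ka, Z], and weights in $t-r$ [A, DW1]. Two further points drive the proof.

1. At top order we estimate the wave with the multiplier $t^{-1}(S+\frac12)$, where $S$ is the scaling field. The resulting energy is weak enough to tolerate non-null $P_3,A_3$, and strong enough to control every wave factor in $F_2$.
2. To leading order the wave equation sees only the modulus of the Klein–Gordon amplitude. In case (A) the wave changes only the phase of that amplitude, apart from an explicit factor. A similar mechanism operates in three dimensions [IP].

## 2. Linear tools

### 2.1 Notation and identities

We work in $\mathcal K=\{t\ge2,\ r\le t-1\}$ with functions vanishing near $r=t-1$. Put $\mathcal K_T=\mathcal K\cap\{s\le T\}$ and
$$\gamma=t/s,\qquad q=s^2/t,\qquad y=(t,x)/s,\qquad(\omega_\alpha)=(1,-x/t).$$
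Then $y_\alpha=\gamma\omega_\alpha$, $s=\gamma q$, $1\le\gamma\le s$ and $t-r\le q\le2(t-r)$. The norm $\|\cdot\|$ is that of $L^2(dx)$ on the hyperboloid $H_s=s\mathbb H$.

The letter $L$ denotes any Lorentz field $\Omega_{\alpha\beta}=x_\alpha\partial_\beta-x_\beta\partial_\alpha$, and $L_a=\Omega_{0a}$. Write $Z^K=\partial^IL^J$, $|K|=|I|+|J|$ and $|f|_k=\sum_{|K|\le k}|Z^Kf|$. The fields $\partial,L$ span a Lie algebra, and $[\partial,L]$ is a translation. In $\mathcal K$ we have $|s^it^j|_k\lesssim s^it^j$ for real $i,j$, and $|\omega|_k\lesssim1$.

Let $S=x^\alpha\partial_\alpha$, and let $\dot f=\partial_sf=s^{-1}Sf$ be the derivative at fixed $y$. Put
$$\bar\partial_a=t^{-1}L_a,\qquad X=t^{-1}S=\gamma^{-2}\partial_t+(x^a/t)\bar\partial_a,$$
$$Df=(\bar\partial f,\gamma^{-1}\partial_tf),\qquad Gf=(\bar\partial f,\gamma^{-2}\partial_tf).$$
By $|Df|_k$ we mean $\sum_{|K|\le k}|DZ^Kf|$, and likewise for $G$. With $\bar\partial_0=0$,

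$$
\partial_\alpha=\omega_\alpha\partial_t+\bar\partial_\alpha=y_\alpha\partial_s+s^{-1}y^\beta\Omega_{\beta\alpha},\qquad
\Box=\partial_s^2+\frac2s\partial_s-\frac{\Delta_{\mathbb H}}{s^2},\tag{2.1}
$$

where $\Delta_{\mathbb H}=L_1^2+L_2^2-\Omega_{12}^2$. Consequently

$$
\begin{gathered}
|\partial f|\lesssim\gamma|Df|\lesssim|f|_1,\qquad|Xf|\lesssim|Gf|\le|Df|,\qquad|\dot f|_k\lesssim|f|_{k+1},\\
|Sf|\lesssim q|\partial f|+|Lf|,\qquad q|\partial f|\lesssim|Sf|+|Lf| .
\end{gathered}\tag{2.2}
$$

Since $\partial_\alpha\partial_\beta f=\omega_\alpha\omega_\beta\partial_t^2f+O(|\bar\partial\partial f|)$ and $m(\omega,\omega)=\gamma^{-2}\ge t^{-1}$, we have, as in [M1, §7],

$$
|\Box f|\lesssim\gamma^{-2}|f|_2,\qquad|\partial^2f|\lesssim\gamma^2\big(|\Box f|+t^{-1}|\partial f|_1\big).\tag{2.3}
$$

A null polynomial is divisible by $m(\xi,\xi)$. Hence a null bilinear form $N$ satisfies

$$
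|N(\partial f,\partial g)|\lesssim|Gf||\partial g|+|\partial f||Gg|\lesssim\gamma|Df||Dg| .\tag{2.4}
$$

The same bound holds for a null form $P^{\alpha\beta\mu}\partial_\mu f\,\partial_\alpha\partial_\beta g$, with $\partial g$ in place of $g$ on the right. For $Q_0$ we have more precisely

$$
Q_0(f,g)=\partial_tf\,Xg+Xf\,\partial_tg-Df\cdot Dg=\dot f\dot g+O(s^{-2}|Lf||Lg|).\tag{2.5}
$$

The fields $Z$ obey the Leibniz rule on null forms up to null forms of lower order [H, Lemma 6.6.5], and exactly on $Q_0$. We also use the Sobolev inequality [H, LM]

$$
\sup_{H_s}t|f|\lesssim\sum_{|J|\le2}\|L^Jf\| .\tag{2.6}
$$

### 2.2 Energy estimates

For a symmetric matrix $k$ put $|k|_*=|k|+\gamma|k(\omega,\omega)|$. Matrices are differentiated componentwise.

**Lemma 4.** *Suppose that $(\Box+c^2)U-h^{\alpha\beta}\partial_\alpha\partial_\beta U=F$, where $c\ge0$ and*

$$
s(|h|_*+|\partial h|_*)+\gamma|Sh|_*+|Lh|\lesssim\varepsilon_1\ll1 .\tag{2.7}
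$$

*(i) For $0\le\sigma\le1$ there is an energy $E(s)\approx\|q^{-\sigma}DU\|^2+c^2\|q^{-\sigma}U\|^2$ with*
$$E'\lesssim\varepsilon_1s^{-1}E+\|q^{-\sigma}F\|E^{1/2}.$$

*(ii) If $c=0$, there is an energy $E(s)\approx\|XU\|^2+\|\gamma^{-1}DU\|^2+\|t^{-1}U\|^2$ with*
$$E'\lesssim\varepsilon_1s^{-1}E+\big(\|\gamma^{-1}F\|+s^{-1}\|t^{-1}U\|\big)E^{1/2}.$$

*Proof.* In (i) take $M=V=\partial_t$ and $e=|DU|$. In (ii) take $V=X$, $M=X+\frac1{2t}$ and $e=|XU|+\gamma^{-1}|DU|+t^{-1}|U|$. In both cases $|DU||MU|\lesssim\gamma e^2$.

For symmetric $k$ put $J_k^\alpha=k^{\alpha\beta}\partial_\beta U\,MU-\frac12V^\alpha k(\partial U,\partial U)$. Direct differentiation gives
$$k^{\alpha\beta}\partial_\alpha\partial_\beta U\,MU=\partial_\alpha J_k^\alpha+R_k,$$
$$R_k=-(\partial_\alpha k^{\alpha\beta})\partial_\beta U\,MU+\tfrac12(Vk)(\partial U,\partial U)+\big[t^{-1}J_k^0\big],$$
where the bracketed term occurs only in (ii).

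From $\partial_\alpha=\omega_\alpha\partial_t+\bar\partial_\alpha$ we get
$$|k(\partial U,\partial U)|\lesssim\gamma|k|_*|DU|^2,\qquad|k(\omega,\partial U)|\lesssim|k|_*|DU|,$$
$$|(\partial_\alpha h^{\alpha\beta})\partial_\beta U|\lesssim(|\partial h|_*+s^{-1}|Lh|)|DU| .$$
In (ii) we also have $\omega_\alpha X^\alpha=\gamma^{-2}$ and $|Xh|_*\lesssim\varepsilon_1s^{-1}\gamma^{-2}$. Hence in both cases

$$
|\omega_\alpha J_h^\alpha|\lesssim\varepsilon_1e^2,\qquad|R_h|+t^{-1}|J_h^0|\lesssim\varepsilon_1\gamma s^{-1}e^2 .\tag{2.8}
$$

We use Stokes' formula in the form $\frac d{ds}\int_{H_s}\omega_\alpha J^\alpha dx=\int_{H_s}\gamma^{-1}\partial_\alpha J^\alpha dx$.

For (i), let $J^\alpha=J_m^\alpha+\frac12c^2U^2\delta_0^\alpha$ and use the current $q^{-2\sigma}(J-J_h)$. Here $\omega_\alpha J^\alpha=\frac12(|DU|^2+c^2U^2)$. The vector $J$ is future causal and $\partial_tq\ge|\nabla q|$, so $J^\alpha\partial_\alpha q^{-2\sigma}\le0$. Since $\partial_\alpha\log q=2\gamma s^{-1}\omega_\alpha-t^{-1}\delta_\alpha^0$, the corresponding term for $J_h$ is controlled by (2.8). This proves (i).

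For (ii), put $E=\int_{H_s}\big(\omega_\alpha(J_m^\alpha-J_h^\alpha)+t^{-2}U^2\big)dx$. By (2.5),
$$\omega_\alpha J_m^\alpha=\tfrac12(XU)^2+\tfrac12(XU-\gamma^{-2}\partial_tU)^2+\tfrac12\gamma^{-2}|\bar\partial U|^2+\tfrac1{2t}U\,XU,$$
so $E\approx\|e\|^2$. Next, $J_m^0=\frac12|DU|^2+\frac1{2t}U\partial_tU$, so
$$-\gamma^{-1}t^{-1}J_m^0\le s^{-1}|t^{-1}U|\,e.$$
Finally, $\frac d{ds}\|t^{-1}U\|^2=2s^{-1}\int_{H_s}t^{-1}U\,XU\,dx$. Together with (2.8), these facts give (ii). ∎

### 2.3 Pointwise estimates for waves

**Lemma 5.** *Let $0\le\kappa<1$ and $\ell>\max(\kappa,1-\kappa)$.*

*(i) Suppose that $F$ vanishes outside $\{t>r\}$ and $|F|\le s^{-2-\kappa}\gamma^{-\ell}$ for $s\le T$. Then the retarded solution of $\Box W=F$ satisfies $|W|\lesssim\gamma^{-1}q^{-\kappa}$ for $s\le T$.*

*(ii) Suppose that $|w|_{11}\le A$ for $t\le3$ and $|\Box w|_{10}\le As^{-2-\kappa}\gamma^{-\ell}$ in $\mathcal K_T$. Then $\gamma|w|_{10}+s|\partial w|_8\lesssim Aq^{-\kappa}$ in $\mathcal K_T$.*

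*Proof.* (i) Write $\gamma=\cosh R$. Use geodesic polar coordinates $(\varrho,\varphi)$ about $y$ for a point $y'\in\mathbb H$. The point $s'y'$ is in the past of $sy$ when $s'<se^{-\varrho}$. Their squared Lorentzian distance is then
$$(se^{-\varrho}-s')(se^\varrho-s')\ge2s\sinh\varrho\,(se^{-\varrho}-s').$$
The volume element is $s'^2\sinh\varrho\,ds'd\varrho\,d\varphi$. Integrating Poisson's formula in $s'$ gives
$$|W(sy)|\lesssim s^{-\kappa}\int_0^\infty e^{\kappa\varrho}\int_{-\pi}^\pi(\gamma')^{-\ell}d\varphi\,d\varrho .$$
Here
$$\gamma'=\cos^2\tfrac\varphi2\cosh(R-\varrho)+\sin^2\tfrac\varphi2\cosh(R+\varrho)\gtrsim e^{|R-\varrho|}+\varphi^2e^{R+\varrho}.$$
The inner integral is therefore $\lesssim e^{-(R+\varrho)/2-(\ell-1/2)|R-\varrho|}$. Since $\ell-\frac12>|\kappa-\frac12|$, we obtain $|W|\lesssim s^{-\kappa}e^{(\kappa-1)R}$, as claimed.

(ii) Multiply $w$ by a cutoff $\chi(t)$ that vanishes near $t=2$ and equals $1$ for $t\ge3$. Part (i) gives the bound on $|w|_{10}$. For $W=Z^K(\chi w)$ with $|K|\le8$, (2.1) gives

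$$
\partial_s(s\,SW)=\Delta_{\mathbb H}W+s^2\Box W.\tag{2.9}
$$

The right side is $O(As^{-\kappa}\gamma^{\kappa-1})$. Integration along rays yields $|SW|\lesssim A\gamma^{-1}q^{-\kappa}$. Now apply (2.2). ∎

## 3. The bootstrap and the energy bound

We use the standard local theory [H, LM]. The solution exists for $2\le t\le3$, and its energies of order $15$ are $O(\varepsilon^2)$ there and on $H_2$. It continues beyond $H_T$ if these energies stay bounded and $H_T\cap\mathcal K$ is uniformly spacelike for both principal symbols. The last property follows from (2.7). Top-order energy identities are justified by the usual regularization.

We may assume that $\nu$ is small. Put $\sigma=\nu$ in case (C) and $\sigma=0$ otherwise. Choose $0<\delta\ll\nu$, then choose $\varepsilon$ small, and let $\varepsilon_1=\sqrt\varepsilon$. Implicit constants may depend on the system and on $\nu,\delta$, but not on $T$ or $\varepsilon$. A constant $C$ appearing in an exponent is always absolute.

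Assume that in $\mathcal K_T$

$$
\gamma|u|_{10}+s|\partial u|_8\le\varepsilon_1q^{-\kappa},\tag{H1}
$$

$$
|\partial^IL^Jv|\le\varepsilon_1\gamma^{-2}s^{-1+\delta|J|}\qquad(|I|+|J|\le9,\ |J|\le8).\tag{H2}
$$

These hold for $T=2$. We shall bound the energies and prove (H1)–(H2) with $O(\varepsilon)$ in place of $\varepsilon_1$. Theorem 1 then follows by continuity.

By (H1),

$$
t|Du|_8+t\gamma|Gu|_8+\gamma|Su|_8\lesssim\varepsilon_1q^{-\kappa}.\tag{3.1}
$$

Since $A_6^\alpha\partial_\alpha$ is a combination of $t^{-1}L_a$ and $\gamma^{-2}\partial_t$,

$$
t\gamma|A_6^\alpha\partial_\alpha u|_k\lesssim\gamma|u|_{k+1}+s|\partial u|_k .\tag{3.2}
$$

As $P_2=pm$, the wave equation can be written

$$
\Box u=F_1=\Pi(u)\big(h_1\cdot\partial^2u+a_1Q_0(u,u)+\mathcal A+\mathcal B\big).\tag{3.3}
$$

By (2.4) and the bounds above, each quadratic term $\mathcal N$ in the parenthesis of (3.3) or in $F_2$ satisfies

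$$
|\partial^IL^J\mathcal N|\lesssim\varepsilon_1^2s^{\delta|J|}(st)^{-1}\qquad(|I|+|J|\le7).\tag{3.4}
$$

In case (C), the terms of (3.3) gain a further factor $q^{-\kappa}$, because each contains a derivative of $u$.

Both $\Pi(u)h_1$ and $h_2$ satisfy (2.7). Indeed, for a null tensor $P$ we have $|P^{\alpha\beta\mu}\partial_\mu f|_*\lesssim\gamma|Df|$. Apply this to $f=u$, $\partial u$ and $(S-1)u$, using $S\partial=\partial(S-1)$, (2.2) and (3.1). For the parts containing $v$, use $|k|_*\lesssim\gamma|k|$, (2.2) and (H2).

**The total energy.** For $Z^K=\partial^IL^J$ let $\varpi_K=s^{-\delta|J|}$. Let $\vartheta_K=1$ if $|K|=15$ in case (A) or (B), and $\vartheta_K=0$ otherwise. Define

$$
\mathbf u=\sum_{|K|\le15}\varpi_K\big(|XZ^Ku|+\gamma^{-\vartheta_K}|DZ^Ku|\big),\qquad
\mathbf v=q^{-\sigma}\sum_{|K|\le15}\varpi_K\big(|DZ^Kv|+|Z^Kv|\big).
$$

Separating the leftmost field of $Z^K$ shows that

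$$
\varpi_Kt^{-1}|Z^Ku|\lesssim s^{-\delta}\mathbf u\qquad(1\le|K|\le15).\tag{3.5}
$$

**Proposition 6.** *For $2\le s\le T$ we have $\|\mathbf u\|+\|\mathbf v\|\lesssim\varepsilon s^\delta$.*

*Proof.* Let $F_1^K=(\Box-\Pi h_1\cdot\partial^2)Z^Ku$ and $F_2^K=(\Box+c^2-h_2\cdot\partial^2)Z^Kv$. We claim that

$$
\varpi_K\big(\gamma^{-\vartheta_K}|F_1^K|+q^{-\sigma}|F_2^K|\big)\lesssim\varepsilon_1s^{-1}(\mathbf u+\mathbf v).\tag{3.6}
$$

Apart from the $A_6$ term, the sources are sums of terms
$$Z^{K_0}\Pi(u)\cdot\mathcal N(Z^{K_1}f_1,Z^{K_2}f_2),\qquad f_i\in\{u,v\}.$$
The first factor is absent in $F_2^K$. The bilinear form $\mathcal N$ has the same type as the term it comes from, and is null if that term is. In a quasilinear term we count one derivative of the Hessian as part of $Z^{K_2}$. Then $|K_1|,|K_2|\le|K|$, $|K_1|+|K_2|\le16$ and $\varpi_K\le\varpi_{K_0}\varpi_{K_1}\varpi_{K_2}$.

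If $|K_0|\ge8$, the chain rule, (H1) and (3.5) give $\varpi_{K_0}|Z^{K_0}\Pi(u)|\lesssim t\mathbf u$. Then (3.4) gives the claim for these terms.

Otherwise $Z^{K_0}\Pi(u)$ is bounded. One argument of $\mathcal N$ has order at most $8$; call it the low factor. Denote the other by $U=Z^{K'}u$ or $V=Z^{K'}v$. The weight of the low factor cancels the growth in (H2). We suppress the weight $\varpi_{K'}$ in the following list.

1. *Low factor $v$.* Without any null condition, the term is bounded by $\varepsilon_1s^{-1}\gamma^{-1}|DU|$ or by $\varepsilon_1s^{-1}(|DV|+|V|)$. In case (C) the second type occurs only in $F_2^K$, which carries the weight $q^{-\sigma}$.
2. *Low factor $u$, other factor $V$, in a null form or in a term $V\partial u$.* By (2.4) and (3.1), the bound is $\varepsilon_1s^{-1}q^{-\kappa}(|DV|+|V|)$. This suffices since $\kappa\ge\sigma$.
3. *Low factor $u$, other factor $V$, in a non-null $P_3$ or $A_3$ term.* This occurs only in $F_1^K$ in cases (A) and (B). The bound is $\varepsilon_1s^{-1}|\partial V|$. If $|K|\le14$, then $|\partial V|$ itself appears in $\mathbf v$. If $|K|=15$, we use $\gamma^{-1}|\partial V|\lesssim|DV|$.
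4. *Two wave factors in $F_1^K$.* The form is null, so the bound is $\varepsilon_1s^{-1}|DU|$. This suffices since $\vartheta_{K'}\le\vartheta_K$.
5. *Two wave factors in $F_2^K$.* The form is $Q_0$. By (2.5) and (3.1), the bound is $\varepsilon_1s^{-1}(|XU|+\gamma^{-1}|DU|)$.

There remain the terms $Z^{K_1}u\cdot Z^{K_2}(A_6^\alpha\partial_\alpha u)$ in case (C). If $|K_1|\le7$, then $|Z^{K_1}u|\le\varepsilon_1s^{-1}q^\sigma$, while commutation and (3.5) give $\varpi_{K_2}|Z^{K_2}(A_6^\alpha\partial_\alpha u)|\lesssim\mathbf u$. Otherwise $|K_2|\le7$. Then the second factor is $O(\varepsilon_1(st)^{-1}q^\sigma)$ by (3.2), and we apply (3.5) to the first. This proves (3.6).

Apply Lemma 4(i) with weight $q^{-\sigma}$ to $Z^Kv$. Apply it without weight to $Z^Ku$ when $\vartheta_K=0$, and apply Lemma 4(ii) to $Z^Ku$ when $\vartheta_K=1$. Let $\mathcal E$ be the sum of these energies, each multiplied by the nonincreasing weight $\varpi_K^2$. By (3.5) and (3.6),
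$$\mathcal E\approx\|\mathbf u\|^2+\|\mathbf v\|^2,\qquad\mathcal E'\lesssim(\varepsilon_1s^{-1}+s^{-1-\delta})\mathcal E .$$
Gronwall's inequality finishes the proof. ∎

## 4. Pointwise bounds with a small loss

Put $\Lambda=s^\delta q^\sigma$. Proposition 6 and (2.6) give

$$
s|\partial u|_{12}+\gamma|u|_{12}+t|Du|_{11}+t\gamma|Gu|_{11}\lesssim\varepsilon s^{C\delta},\qquad t|v|_{13}\lesssim\varepsilon\Lambda^C .\tag{4.1}
$$

The bound on $|\partial u|_{12}$ uses only wave energies of order at most $14$. The bound on $|u|_{12}$ follows from it by radial integration at fixed $t$, since $\int_r^t(t^2-\varrho^2)^{-1/2}d\varrho\lesssim\gamma^{-1}$.

By (2.4) and (4.1),
$$|F_2|_{11}\lesssim\varepsilon\Lambda^Ct^{-2}+|\partial u|_{11}|v|_{11}.$$
The last term comes from $A_8$. For the $A_6$ term we used (3.2), and (H1) on the factor of lower order. By (2.3), $|v|_{11}\lesssim\gamma^{-2}|v|_{13}+|F_2|_{11}$. Since $|\partial u|_{11}\lesssim\varepsilon$, the $A_8$ term can be absorbed. As $t^{-2}\le s^{-1}\gamma^{-3}$, we find

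$$
|v|_{11}\lesssim\varepsilon\Lambda^Cs^{-1}\gamma^{-3},\qquad|F_2|_{11}\lesssim\varepsilon\Lambda^Ct^{-2}.\tag{4.2}
$$

Put $Y=c^{-2}(\mathcal A+\frac14\mathcal B)$. Then

$$
|F_1|_{11}+|Y|_{11}\lesssim\varepsilon s^{C\delta}(st)^{-1}.\tag{4.3}
$$

When $\sigma=0$, this follows from (2.4), (3.3) and (4.1). In case (C), only the mixed terms could lose a power of $q^\sigma$. If their factor $v$ or $\partial v$ receives at most eight fields, we use (H2) on it. Otherwise (H1) applies to the wave factor, and its gain $q^{-\kappa}$ absorbs $q^{C\sigma}$.

From (2.3) and (4.3) we obtain

$$
\gamma^{-1}|\partial^2u|_{11}+|D\partial u|_{11}+\gamma|G\partial u|_{11}\lesssim\varepsilon s^{-2+C\delta}.\tag{4.4}
$$

Finally, (2.1), the equation for $v$, (4.1) and (4.2) give

$$
|\partial_\alpha v-y_\alpha\dot v|_{10}+|\partial_s\partial_\alpha v+c^2y_\alpha v|_{10}\lesssim\gamma\big(s^{-1}|v|_{12}+|F_2|_{10}\big)\lesssim\varepsilon\Lambda^Cs^{-2}.\tag{4.5}
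$$

## 5. Normal form for the wave equation

Define
$$z=(\partial_s+ic)(sv),\qquad w=\Phi(u)+\Psi(u)Y .$$

**Proposition 7.** *In $\mathcal K_T$,*

$$
\Big|\Box w-\frac{b(y)\Psi(u)}{2c^2s^2}|z|^2\Big|_{10}\lesssim\varepsilon s^{-3+\nu}\gamma^{-1}.\tag{5.1}
$$

*Proof.* By the choice of $\Phi$, we have $\Box\Phi(u)=\Psi(u)(h_1\cdot\partial^2u+\mathcal A+\mathcal B)$. Thus

$$
\Box w=\Psi\Big[h_1\cdot\partial^2u+\frac{(\Box+c^2)\mathcal A}{c^2}+\mathcal B+\frac{\Box\mathcal B}{4c^2}\Big]+2\Psi'Q_0(u,Y)+Y\,\Box\Psi(u).\tag{5.2}
$$

Write $f\equiv g$ if $|f-g|_{10}\lesssim\varepsilon\Lambda^Cs^{-2}t^{-1}$. By (H1), multiplication by a smooth function of $u$ preserves this relation. Below, $\phi$ and $\psi$ stand for $v$ or a first derivative of $v$.

The last two terms of (5.2) are $\equiv0$ by (4.1) and (4.3). The $P_1$ term is $\equiv0$ by the first inequality in (2.4), together with (4.1) and (4.4). For these three terms the loss is only $s^{C\delta}$.

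The rest of $h_1\cdot\partial^2u$, and $(\Box+c^2)\mathcal A$, consist of terms

$$
\phi\,\partial^2u,\qquad Q_0(\phi,\partial u),\qquad\phi\,\partial F_1,\qquad(\partial^IF_2)\,\partial u\quad(|I|\le1).\tag{5.3}
$$

These are $\equiv0$ by (4.1)–(4.4), since $|Q_0(\phi,\partial u)|\lesssim|\phi|_1|D\partial u|$.

For the strong coupling, (2.5), (4.1) and (4.2) give
$$\phi\psi+\frac{\Box(\phi\psi)}{4c^2}\equiv\frac12\big(\phi\psi+c^{-2}Q_0(\phi,\psi)\big)\equiv\frac12\big(\phi\psi+c^{-2}\dot\phi\dot\psi\big).$$
When $\phi=\partial_\alpha v$, (4.5) and (4.1) allow us to replace $(\phi,\dot\phi)$ by $y_\alpha(\dot v,-c^2v)$. The $B_2$ contribution then cancels, and
$$\mathcal B+\frac{\Box\mathcal B}{4c^2}\equiv\frac b{2c^2}(\dot v^2+c^2v^2)=\frac{b\,|z-v|^2}{2c^2s^2}\equiv\frac{b\,|z|^2}{2c^2s^2}.$$
The last step uses $|b|_{10}\lesssim\gamma^2$ and (4.2). Taking $C\delta\le\nu$ proves (5.1) in cases (A) and (B).

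In case (C) we have $\mathcal B=0$, and we must remove the factor $q^{C\sigma}$ from the bounds on (5.3). Distribute at most ten fields over the two factors.

- If the first factor receives at most three fields, estimate it by (H2) or (3.4). These bounds contain no power of $q^\sigma$.
- Otherwise the second factor receives at most six. By (H1), the remark after (3.4), and (2.3), the bounds for $|\partial u|_6$, $|F_1|_7$, $|\partial^2u|_6$ and $|D\partial u|_6$ hold with $\varepsilon_1q^{-\kappa}$ in place of $\varepsilon$. This absorbs $q^{C\sigma}$.

The total loss is again $s^{C\delta}\le s^\nu$. ∎

## 6. The Klein–Gordon amplitude

**Proposition 8.** *Estimate (H2) holds with $O(\varepsilon)$ in place of $\varepsilon_1$. In case (A), moreover,*

$$
\big||z|^2\big|_{10}\lesssim\varepsilon\gamma^{-4}.\tag{6.1}
$$

*Proof.* Write $f\in\mathcal O_k^j$ if $|f|_k\lesssim\varepsilon\gamma^Cs^{-j+C\nu}$.

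**Step 1: the equation along rays.** By (2.1) and Section 4, $z\in\mathcal O_{12}^0$ and
$$\dot z-icz=sF_2+s^{-1}\Delta_{\mathbb H}v\in\mathcal O_{11}^1.$$
Using (2.1) repeatedly, with $|\partial y|_k\lesssim\gamma^2/s$, we deduce

$$
\partial^IL^Jz-(icy)_I\,L^Jz\in\mathcal O_0^1\qquad(|I|+|J|\le9),\tag{6.2}
$$

where $(icy)_I=\prod_{\alpha\in I}icy_\alpha$.

We have $sv=c^{-1}\operatorname{Im}z$. By (2.1) and (4.5), modulo $\mathcal O_{10}^1$,
$$s\,\partial_\alpha v=y_\alpha\operatorname{Re}z,\qquad s\,\partial_\alpha\partial_\beta v=-cy_\alpha y_\beta\operatorname{Im}z .$$
Therefore

$$
\dot z-icz=\lambda_1\operatorname{Re}z+\lambda_2\operatorname{Im}z+s^{-1}\mathcal Q(y;z,\bar z)+a_5sQ_0(u,u)+suA_6^\alpha\partial_\alpha u+\mathcal O_{10}^2.\tag{6.3}
$$

Here $\mathcal Q$ is a quadratic form in $(z,\bar z)$ with coefficients polynomial in $y$, and
$$\lambda_1=A_7^{\alpha\beta}y_\beta\partial_\alpha u,\qquad\lambda_2=\big(c^{-1}A_8^\mu-cP_5^{\alpha\beta\mu}y_\alpha y_\beta\big)\partial_\mu u .$$

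Put $\lambda=\frac12(\lambda_1-i\lambda_2)$, so that the first two terms on the right of (6.3) equal $\lambda z+\bar\lambda\bar z$. Write
$$\bar\lambda\bar z+s^{-1}\mathcal Q+a_5sQ_0(u,u)=\sum f_{jk}z^j\bar z^k .$$
Every monomial here has $j-k\ne1$. By (4.1) and (4.4), $f_{jk}z^j\bar z^k\in\mathcal O_{10}^1$ and $\dot f_{jk}z^j\bar z^k\in\mathcal O_{10}^2$. Hence
$$\zeta=z-\sum\frac{f_{jk}z^j\bar z^k}{ic(j-k-1)}$$
satisfies
$$\zeta-z\in\mathcal O_{10}^1,\qquad\dot\zeta=(ic+\lambda)\zeta+suA_6^\alpha\partial_\alpha u+\mathcal O_{10}^2.$$

In cases (B) and (C), (H1) and (3.2) show that $\lambda\zeta$ and $suA_6^\alpha\partial_\alpha u$ belong to $\mathcal O_8^2$. We put $\xi=\zeta$, $\theta=0$ and $k_*=8$.

In case (A), $A_6=0$ and $\lambda_1=a_7\dot u$. We put $\xi=e^{-a_7u/2}\zeta$, $\theta=-\lambda_2/2$ and $k_*=10$.

In every case $\theta$ is real, and

$$
\dot\xi=i(c+\theta)\xi+\mathcal O_{k_*}^2,\qquad|\theta|_8\lesssim s^{-1}.\tag{6.4}
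$$

To check the last bound, write
$$P_5^{\alpha\beta\mu}y_\alpha y_\beta\partial_\mu u=\gamma^2P_5(\omega,\omega,\omega)\partial_tu+\gamma s^{-1}P_5^{\alpha\beta a}\omega_\alpha\omega_\beta L_au .$$
By the null condition, $\gamma^2P_5(\omega,\omega,\omega)$ is linear in $\omega$. The bound now follows from (H1).

**Step 2: the region near the cone.** Let $s_0(y)=2\gamma^n$. Only finitely many error terms occur in this proof. We can therefore fix an absolute $n$ such that, for $s\ge s_0$, every $\mathcal O^1$ error is $O(\varepsilon\gamma^{-20})$, and so is the integral from $s_0$ to $s$ of every $\mathcal O^2$ error.

Take $\nu$ so small that $s^{C\nu}\lesssim\gamma$ for $s\le s_0$. By (4.2),

$$
s|v|_{11}+|z|_{10}\lesssim\varepsilon\gamma^{-2}\qquad(s\le s_0).\tag{6.5}
$$

This proves the proposition for $s\le s_0$.

**Step 3: integration from $s_0$.** Let $|J|\le8$. Apply (6.2) with $\partial^I=\partial_t^{9-|J|}$, noting that $y_0=\gamma$. Together with (6.5), this gives $|L^Jz|\lesssim\varepsilon\gamma^{|J|-11}$ at $s=s_0$. The same bound then holds there for $L^J\xi$.

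Since $\theta$ is real, (6.4) gives
$$\partial_s|L^J\xi|\lesssim s^{-1}\sum_{|J'|<|J|}|L^{J'}\xi|+\varepsilon\gamma^Cs^{-2+C\nu}.$$
By induction on $|J|$,
$$|L^J\xi|+|L^Jz|\lesssim\varepsilon\gamma^{|J|-11}(\log s)^{|J|}\qquad(s\ge s_0).$$
Using (6.2) again and $v=(cs)^{-1}\operatorname{Im}z$, we obtain
$$|\partial^IL^Jv|\lesssim\varepsilon s^{-1}\gamma^{-2}(\log s)^{|J|}\qquad(|I|+|J|\le9,\ |J|\le8).$$
This improves (H2).

In case (A) let $\rho=|\xi|^2$. The phase drops out of its equation, so $\dot\rho\in\mathcal O_{10}^2$. Integrating from $s_0$ and using (6.5) gives $|L^J\rho|\lesssim\varepsilon\gamma^{-4}$ for $|J|\le10$. By (2.1), $\partial\rho\in\mathcal O_9^1$, which handles all derivatives containing a translation. Since $|z|^2=e^{a_7u}\rho+\mathcal O_{10}^1$ and $|u|_{10}\le1$, (6.1) follows. ∎

**Proof of Theorem 1.** By Propositions 7 and 8,
$$|\Box w|_{10}\lesssim\begin{cases}\varepsilon s^{-2}\gamma^{-3/2}&\text{in case (A)},\\ \varepsilon s^{-2-\kappa}\gamma^{-1}&\text{in cases (B) and (C)}.\end{cases}$$
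Lemma 5(ii) gives $\gamma|w|_{10}+s|\partial w|_8\lesssim\varepsilon q^{-\kappa}$. By (4.3), $\Psi(u)Y$ obeys the same bound. So does $\Phi(u)$, and by the chain rule so does $u$.

Thus (H1) and (H2) both hold with $O(\varepsilon)$ in place of $\varepsilon_1=\sqrt\varepsilon$. By Proposition 6 and the continuation criterion, the solution is global. The improved bounds contain the stated decay estimates. ∎

## 7. Proof of Theorem 2

In cases (B) and (C), the assertions follow from Theorem 1 and from (6.4) with $\theta=0$. Consider case (A). The number $\eta>0$ may decrease from line to line.

Since $\dot\rho\in\mathcal O_{10}^2$, the function $\rho$ has a limit $\rho_\infty(y)=O(\varepsilon\gamma^{-4})$ along each ray. Moreover,
$$\big|e^{-a_7u}|z|^2-\rho_\infty\big|\lesssim\min(\gamma^{-4},\gamma^Cs^{-1/2})\lesssim\gamma^{-7/2}s^{-\eta}.$$

Let $W=\chi(t)w$, with $\chi$ as in Lemma 5, extended by zero to $\{t>r\}$. Put $g=b\rho_\infty/(2c^2)=O(\varepsilon\gamma^{-2})$, and define $\Psi_1$ by $\Psi_1(\Phi(u))=e^{a_7u}\Psi(u)$. By (5.1) and (4.3),

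$$
s^2\Box W=g(y)\Psi_1(W)+O(s^{-\eta}\gamma^{-3/2}).\tag{7.1}
$$

This also holds outside $\mathcal K\cap\{t\ge3\}$, because $s\lesssim\gamma$ there.

For $1\le\tau\le2$ let $W_\tau=W(\tau\,\cdot)-W$ and $M_T=\sup_{s\le T}s^\eta|W_\tau|$. This supremum is finite since $W$ is bounded. By (7.1),
$$|\Box W_\tau|\lesssim(1+\varepsilon M_T)s^{-2-\eta}\gamma^{-3/2}.$$
Lemma 5(i) gives $M_T\lesssim1+\varepsilon M_T$, so $|W_\tau|\lesssim s^{-\eta}$. Summing dyadically, $W(sy)=W_\infty(y)+O(s^{-\eta})$. Since $|W|_{10}$ is bounded, interpolation gives convergence in $C^2_{\rm loc}(\mathbb H)$ at a polynomial rate.

Integrating (2.9) now gives, locally uniformly,
$$SW=\Delta_{\mathbb H}W_\infty+g\Psi_1(W_\infty)+O(s^{-\eta}).$$
As $W$ is bounded, the limit of $SW$ must vanish. Put $u_\infty=\Phi^{-1}(W_\infty)$. By (2.1) and (4.3), $u\to u_\infty$ and $s\,\partial u\to s\,\partial u_\infty$ at a polynomial rate. Hence $\theta=\Theta/s+O(s^{-1-\eta})$.

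By (6.4), $e^{-i(cs+\Theta\log s)}\xi$ converges at a polynomial rate to some $\xi_\infty$. Setting $z_\infty=e^{a_7u_\infty/2}\xi_\infty$ gives the expansions and (1.4).

For (1.3), take $\partial_tv(2)=\varepsilon f$ with $f\in C_c^\infty(\{r<1\})$ and $\int f\ne0$, and let the other data vanish. For the free equation, stationary phase gives $|z(s,0)|\to\varepsilon c|\int f|/(2\pi)$. Up to a fixed large time $s_1$, the nonlinear solution differs from the free one by $O_{s_1}(\varepsilon^2)$. After that time, $|z(s,0)|$ changes by $O(\varepsilon s_1^{-1/2})$, by (6.4). Hence $z_\infty\not\equiv0$ for small $\varepsilon$.

If $\Theta\equiv0$, then $\partial_tu_\infty\equiv0$. By homogeneity and continuity at $x=0$, $u_\infty$ would be constant. This contradicts (1.4), since $b=1$. ∎

## 8. Proof of Theorem 3

The following argument is modelled on the classical averaging proofs of blow-up for semilinear wave equations with a critical power.

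**Lemma 9.** *Let $u$ be a global smooth solution of $\Box u=f$ with zero data, where $f\ge0$ is supported in $\mathcal K$. For a constant $E_0>0$ put*
$$I(t)=\int u\,dx,\qquad E_u(t)=\frac12\int|\partial u|^2dx,\qquad H(t)=\int_2^t(t-\tau)\big(E_0+E_u(\tau)\big)d\tau .$$
*Then $H\lesssim I$ cannot hold for all large $t$.*

*Proof.* Suppose that it does. Then $I\gtrsim t^2$. Since $I''=\int f\,dx\ge0$, we have $I'\ge I/t\gtrsim t$.

Every point of $\mathcal K$ with time coordinate at most $(t-r)/2$ lies in the past of $(t,x)$, at Lorentzian distance at most $s$. Poisson's formula therefore gives, for large $t-r$,
$$u(t,x)\ge\frac{I'((t-r)/2)}{2\pi s}\gtrsim\Big(\frac{t-r}t\Big)^{1/2}.$$
By Hardy's inequality,
$$E_u(t)\gtrsim t\int_0^{2\pi}\!\!\int_{t/2}^t\frac{u^2}{(t-r)^2}\,dr\,d\varphi\gtrsim\log t .$$
Hence $H\gtrsim t^2\log t$.

By Cauchy–Schwarz, $H''\ge E_u\gtrsim t^{-2}(I')^2\gtrsim t^{-4}H^2$. Since $H'\ge0$, it follows that $(H')^2\gtrsim T^{-4}(H^3-H(T)^3)$ on $[T,2T]$. Separating variables,
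$$T\lesssim T^2H(T)^{-1/2}\lesssim T(\log T)^{-1/2}.$$
This is false for large $T$. ∎

**Proof of (i).** Suppose that the solution is global and $|v|\le R$. Let $E_v=\frac12\int(|\partial v|^2+v^2)dx$. Then $E_v'=\int u_tv_t^2\,dx=E_u'$, so $E_v=E_0+E_u$ with $E_0=E_v(2)>0$. Also $I''=\int v_t^2\,dx$. Hence
$$\frac12\frac{d^2}{dt^2}\int v^2dx=2I''-2E_v+\int v\,u_tv_t\,dx\le\Big(2+\frac{R^2}2\Big)I''-E_v .$$
Integrating twice gives $H\lesssim I+t$. Since $H\gtrsim t^2$, we get $H\lesssim I$ for large $t$, contradicting Lemma 9.

**Proof of (ii).** On $\mathbb R^2$-valued functions let
$$\mathcal D=\Gamma^1\partial_1+\Gamma^2\partial_2+\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad\Gamma^1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad\Gamma^2=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.$$
This operator is skew-adjoint, and $\mathcal D^2=\Delta_x-1$. Consider the system
$$\Box u=|\psi|^2,\qquad\Box\tilde u=2\psi\cdot\partial_t\psi,$$
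$$(\Box+1)\psi=\tfrac12\partial_tu\,(\partial_t+\mathcal D)\psi+\tfrac12(\partial_t\tilde u+\Gamma^a\partial_a\tilde u)\psi .$$
For any nonzero $\psi_0\in C_c^\infty(\{r<1\};\mathbb R^2)$ take the data
$$u=\partial_tu=\tilde u=0,\qquad\partial_t\tilde u=|\psi_0|^2,\qquad\psi=\psi_0,\qquad\partial_t\psi=\mathcal D\psi_0 .$$

Suppose that the solution is global and smooth. By uniqueness for the wave equation, $\tilde u=\partial_tu$. The function $(\partial_t-\mathcal D)\psi-\frac12u_t\psi$ is then annihilated by $\partial_t+\mathcal D$ and vanishes initially, so it vanishes identically. Therefore
$$\frac d{dt}\int|\psi|^2dx=\int u_t|\psi|^2dx=E_u' .$$
It follows that $I''=E_0+E_u$ with $E_0=\int|\psi_0|^2dx$. Thus $I=H$, contradicting Lemma 9. ∎
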